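# Degreewidth: an Approximation Scheme for Tournaments and its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degreewidth $\Delta$ of a tournament is the least $k$ such that, in some ordering of the vertices, no vertex meets more than $k$ backward arcs. Davot, Isenmann, Roy and Thiebaut gave a $3$-approximation for this parameter and asked whether it admits a polynomial-time approximation scheme.

We give such a scheme. It is deterministic, applies to all semi-complete digraphs, and returns a $(1+\varepsilon)$-approximate ordering in time $O(n^2)+(\Delta+2)^{O(1/\varepsilon^2)}n$. We also compute $\Delta$ exactly in time $O(n^2+17^{\Delta}n)$.

We then show that approximating degreewidth within $1+\varepsilon$ is equivalent to solving binary constraint satisfaction problems of bandwidth $\Theta(1/\varepsilon^2)$. Hence there is no efficient approximation scheme unless $\mathrm{FPT}=\mathrm{W}[1]$. Moreover, the exponent cannot be lowered to $o(1/\varepsilon^2)$ unless $r$-cliques in $N$-vertex graphs can be found in time $f(r)N^{o(r)}$.

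## 1 Introduction

Ranking the vertices of a tournament means choosing an ordering that agrees with the arcs as well as possible. The classical objective is the total number of backward arcs. This is the feedback arc set problem, for which Kenyon-Mathieu and Schudy [10] gave a polynomial-time approximation scheme (PTAS). Davot, Isenmann, Roy and Thiebaut [6] proposed to minimise instead the largest number of backward arcs at a single vertex, and called the optimum the *degreewidth* $\Delta$. They proved that it is NP-hard to compute, that sorting by in-degree is a $3$-approximation, and that $\Delta\le 1$ can be tested in cubic time. They asked for a PTAS and for a fixed-parameter (FPT) algorithm.

Keeney and Lokshtanov [9] answered the second question with an algorithm for semi-complete digraphs that runs in time $\Delta^{O(\Delta)}n+O(n^2)$. Aboulker et al. [1] showed that testing $\Delta\le1$ is NP-complete in oriented graphs. Rundström et al. [13] described the minimal tournaments with $\Delta>1$. For tournaments, we know of no earlier approximation ratio below $3$ and no earlier hardness result for approximation schemes.

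In this paper we answer the first question and locate the complexity of the resulting problem. Several of our tools have predecessors.

- Enumerating prefixes along a degree ordering follows Pilipczuk [11].
- Guessing estimates and then rounding a fractional placement follows Arora, Frieze and Kaplan [3]. We round by Raghavan's method of conditional expectations [12].
- Our short descriptions of placements use the iterative argument behind weak regularity [7], with truncated updates as in [14]. Related nets appear in [2].

We run the iterative argument on a dyadic tree, with a precision that depends on the depth. This keeps logarithmic factors out of the exponent.

**Results and organization of the paper.** Section 2 fixes the notation. In Section 3 we first compute the degreewidth in single-exponential time (Theorem 2), which improves on [9]. We then give the approximation scheme (Theorem 8), our main result.

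In Section 4 we give reductions in both directions between $(1+\varepsilon)$-approximation and binary constraint satisfaction of bandwidth $\Theta(1/\varepsilon^2)$ (Theorems 14 and 15). The latter problem contains Clique, so the Exponential Time Hypothesis (ETH) would imply that our exponent is optimal, by [5]. Gaspers [8] reports that two recent preprints claim to refute ETH. We have not examined these claims, and none of our statements assumes ETH.

## 2 Preliminaries

### 2.1 Notations

Digraphs have no loops or parallel arcs. A digraph is *semi-complete* if every two vertices are joined by at least one arc. It is a *tournament* if they are joined by exactly one. Throughout, $D$ is semi-complete with vertex set $V$, and $n=|V|$. We write $N^+(v)$, $N^-(v)$ and $d^-(v)$ for the out-neighbourhood, in-neighbourhood and in-degree of $v$. We let $[n]=\{1,\dots,n\}$ and denote symmetric difference by $\oplus$. The letter $f$ stands for a computable function that may change between occurrences. Running times refer to a RAM with words of $O(\log n)$ bits.

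An *ordering* is a bijection $\sigma:V\to[n]$. Its *prefixes* are the sets $\{u:\sigma(u)\le p\}$ for $0\le p\le n$, and $L_\sigma(v)$ is the set of vertices before $v$. An arc $(u,v)$ is *backward* if $\sigma(v)<\sigma(u)$. Let $d_\sigma(v)$ be the number of backward arcs incident to $v$. The *width* of $\sigma$ is $\max_v d_\sigma(v)$, and the *degreewidth* $\Delta(D)$ is the minimum width of an ordering.

Let $a_v=\mathbf 1_{N^+(v)}-\mathbf 1_{N^-(v)}\in\{-1,0,1\}^V$. For $L\subseteq V$, put $a_v(L)=\sum_{u\in L}a_v(u)$ and

$$c_v(L)=|N^+(v)\cap L|+|N^-(v)\setminus L|=d^-(v)+a_v(L).$$

Then $d_\sigma(v)=c_v(L_\sigma(v))$. Adding one vertex to $L$ changes $c_v(L)$ by at most one.

### 2.2 Links to in-degrees

The *score* of $v$ is $s(v)=d^-(v)+1$. The next lemma extends an observation made in [6] for width one.

**Lemma 1.** *If $\sigma$ has width at most $k$, then $|\sigma(v)-s(v)|\le k$ for every $v$. In particular, at most $\ell+2k$ vertices have their score in any given set of $\ell$ consecutive integers.*

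*Proof.* Since $D$ is semi-complete, each vertex of $L_\sigma(v)\oplus N^-(v)$ is joined to $v$ by a backward arc. So the sizes $\sigma(v)-1$ and $s(v)-1$ of these two sets differ by at most $k$. The second statement follows because $\sigma$ is injective. ∎

Our algorithms first sort $V$ by score and store the prefix sums of every $a_v$ along this order. This takes time $O(n^2)$ and is done only once.

## 3 Algorithms for degreewidth

### 3.1 A single-exponential algorithm

**Theorem 2.** *After the preprocessing, one can find an ordering of width at most $k$, or conclude that none exists, in time $O(17^kn)$. Hence an optimal ordering can be computed in time $O(n^2+17^{\Delta(D)}n)$.*

*Proof.* For $0\le p\le n$, let

$$A_p=\{v:s(v)\le p-k\},\qquad W_p=\{v:p-k<s(v)\le p+k+1\}.$$

By Lemma 1 we may reject if some $|W_p|$ exceeds $4k+1$. Call $L$ a *candidate* if $A_p\subseteq L\subseteq A_p\cup W_p$, where $p=|L|$. Lemma 1 also shows that, in an ordering of width at most $k$, every prefix is a candidate and the vertex in position $p+1$ lies in $W_p$.

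Draw an arc from a candidate $L$ to a candidate $L\cup\{v\}$ when $v\in W_{|L|}\setminus L$ and $c_v(L)\le k$. The paths from $\emptyset$ to $V$ are exactly the orderings of width at most $k$.

There are at most $2^{4k+1}$ candidates of each size, and we store each by its intersection with $W_p$. Since $a_v(A_p)$ is precomputed, the arcs leaving a candidate are found in time polynomial in $k$. This proves the first statement. For the second, try $k=0,1,2,\dots$ in turn. ∎

### 3.2 Short codes for placements

In this subsection, fix the following data:

- a finite set $U$;
- an interval $J$ of $B=2^h$ integers, called *buckets*;
- a nonempty family $\mathcal A$ of vectors in $\{-1,0,1\}^U$.

A *placement* is a map $\tau:U\to J$. A *fractional placement* $x$ gives each $u\in U$ a probability distribution $x_u$ on $J$. We regard placements as fractional placements with point masses. For $a\in\mathcal A$ and $t\in\mathbb Z$, define

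$$x(a,t)=\sum_{u\in U}a(u)\sum_{t'\le t}x_u(t'),\qquad \|x-x'\|=\max_{a\in\mathcal A,\ t\in\mathbb Z}|x(a,t)-x'(a,t)|.$$

Only $t\in J$ matters in this maximum.

Halving $J$ repeatedly yields $2^j$ *dyadic intervals* of depth $j$, for $0\le j\le h$. Put $\theta_j=(3/2)^j/B$. A *letter* is a triple $(\eta,a,t)\in\{-1,0,1\}\times\mathcal A\times J$. A *code* assigns a sequence of $\lfloor\theta_j^{-2}\rfloor$ letters to each dyadic interval of depth $j<h$. The number of letters in a code is at most

$$\sum_{j\ge0}2^j(4/9)^jB^2=9B^2. \tag{1}$$

**Construction 1 (decoding).** Suppose we are given a code and, for each $u\in U$, a nonempty *list* $\Lambda(u)\subseteq J$. For each $u$ we define a distribution $x_{u,I}$ on every dyadic interval $I$, starting from the shortest intervals. Write $F_{u,I}(t)=\sum_{t'\le t}x_{u,I}(t')$.

If $|I|=1$, then $x_{u,I}$ is the point mass. Otherwise let $I$ have depth $j$, left half $I'$ and right half $I''$. Set $x_{u,I}=p\,x_{u,I'}+(1-p)\,x_{u,I''}$, where $p=p_I(u)$ is chosen as follows.

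- If $\Lambda(u)\cap I''=\emptyset$, then $p=1$.
- Otherwise, if $\Lambda(u)\cap I'=\emptyset$, then $p=0$.
- Otherwise, start with $p=0$ and read the letters of $I$ in order. On reading $(\eta,a,t)$, replace $p$ by the point of $[0,1]$ nearest to
$$p+\theta_j\,\eta\,a(u)\bigl(F_{u,I'}(t)-F_{u,I''}(t)\bigr).$$

The *decoded* fractional placement is given by $x_u=x_{u,J}$.

**Lemma 3.** *Each $x_u$ is supported on $\Lambda(u)$. All numbers $p_I(u)$ and $F_{u,I}(t)$ are multiples of $2^{-2hB}$.*

*Proof.* By induction on $|I|$, if $I$ meets $\Lambda(u)$ then $x_{u,I}$ is supported on $\Lambda(u)$.

Each $\theta_j$ is a multiple of $2^{-2h}$. So if the probabilities at depth $j+1$ are multiples of $2^{-e}$, then the numbers at depth $j$ are multiples of $2^{-2e-2h}$. Starting from $e=0$, we end with $e=2h(B-1)$. ∎

**Lemma 4.** *Let $w\ge1$. Let $\tau$ be a placement with $\tau(u)\in\Lambda(u)$ for all $u$ and with at most $w$ elements in each bucket. Then some code decodes to a fractional placement $x$ with $\|x-\tau\|\le4w$.*

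*Proof.* We choose the letters starting from the shortest intervals. Let $I$ have depth $j<h$, and suppose that the letters of its proper subintervals are fixed. Put $X=\tau^{-1}(I)$, so that $|X|\le w|I|$. For $u\in X$, let $\chi(u)=1$ if $\tau(u)\in I'$, and $\chi(u)=0$ otherwise. With $p(u)$ the current value in Construction 1, define

$$R_I(a,t)=\sum_{u\in X}a(u)\bigl(F_{u,I'}(t)-F_{u,I''}(t)\bigr)\bigl(\chi(u)-p(u)\bigr).$$

As long as $|R_I(a,t)|>\theta_jw|I|$ for some $a\in\mathcal A$ and $t\in J$, append the letter $(\eta,a,t)$, where $\eta$ is the sign of $R_I(a,t)$.

Consider $\Psi=\sum_{u\in X}(\chi(u)-p(u))^2$, which is initially at most $w|I|$. An element of $X$ covered by one of the first two rules of Construction 1 has $p(u)=\chi(u)$, because $\tau(u)\in\Lambda(u)$. Such an element contributes to neither $\Psi$ nor $R_I$. For the other elements, projecting to $[0,1]$ does not increase the distance to $\chi(u)$. Expanding the squares, each new letter decreases $\Psi$ by at least

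$$2\theta_j|R_I(a,t)|-\theta_j^2|X|>\theta_j^2w|I|.$$

The process therefore stops after at most $\lfloor\theta_j^{-2}\rfloor$ letters. We complete the sequence by letters with $\eta=0$. At the end, for all $a$ and $t$,

$$|R_I(a,t)|\le\theta_jw|I|=(3/4)^jw.$$

Now fix $a\in\mathcal A$ and $t\in J$, and put

$$E_I=\sum_{u\in\tau^{-1}(I)}a(u)\bigl(\mathbf 1[\tau(u)\le t]-F_{u,I}(t)\bigr).$$

We have $E_I=0$ if $|I|=1$ or $t\notin I$. If $I^*$ is the half of $I$ that contains $\tau(u)$, then

$$F_{u,I^*}-F_{u,I}=(\chi(u)-p_I(u))(F_{u,I'}-F_{u,I''}).$$

Hence $E_I=E_{I'}+E_{I''}+R_I(a,t)$. Only one interval of each depth contains $t$, so

$$|\tau(a,t)-x(a,t)|=|E_J|\le\sum_{j\ge0}(3/4)^jw=4w. \qquad ∎$$

### 3.3 An approximation scheme

Let $0<\varepsilon\le1$, and let $B$ be the least power of two with $B\ge310/\varepsilon$. Call an integer $k$ *large* if $k\ge2B^2\log_2(k+2)$. Fix a large $k$ and set

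$$w=\lceil4k/B\rceil\le5k/B,\qquad K=Bw/4\ge k.$$

We split $V$ into *groups* and give each group a *window* of $B$ buckets:

$$G_i=\{v:2(i-1)K<s(v)\le2iK\},\qquad J_i=\{t\in\mathbb Z:(2i-3)B/4<t\le(2i+1)B/4\}.$$

Only the groups with $1\le i\le\lceil n/(2K)\rceil$ can be nonempty. By Lemma 1, if some $|G_i|$ exceeds $4K=Bw$, then $\Delta(D)>k$. We assume from now on that this does not happen.

Let $\mathcal A_i$ consist of the all-ones vector on $G_i$ and the restrictions to $G_i$ of the vectors $a_v$ with $v\in G_{i-1}\cup G_i\cup G_{i+1}$. Then $|\mathcal A_i|\le16k$. Placements, codes and distances for $G_i$ refer to $J_i$ and $\mathcal A_i$.

Each bucket lies in two windows, and $J_i$ lies entirely before $J_{i+2}$. Suppose that $\tau:V\to\mathbb Z$ restricts to a placement $\tau_i$ of each group, and let $P_\tau(t)=\{u:\tau(u)\le t\}$. For $v\in G_i$ and $t\in J_i$ we then have

$$c_v(P_\tau(t))=d^-(v)+a_v\Bigl(\bigcup_{j\le i-2}G_j\Bigr)+\sum_{j=i-1}^{i+1}\tau_j(a_v,t). \tag{2}$$

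**Definition.** A *certificate* consists of two codes for each group. It is decoded in three steps.

- The first code of $G_i$ is decoded with all lists equal to $J_i$. This gives a fractional placement $y_i$.
- Let $\hat c(v,t)$ be the right-hand side of (2) with $y_j$ in place of $\tau_j$. For $v\in G_i$, put $\Lambda(v)=\{t\in J_i:\hat c(v,t)\le k+13w\}$.
- The second code of $G_i$ is decoded with the lists $\Lambda(v)$. This gives a fractional placement $x_i$.

The certificate is *valid* if, for every $i$:

1. the lists of the vertices of $G_i$ are nonempty;
2. $\|x_i-y_i\|\le8w$;
3. $x_i(\mathbf 1,t)-x_i(\mathbf 1,t-1)\le9w$ for every $t\in J_i$.

The first codes estimate the cost of each vertex in each bucket. The second codes describe a placement that uses only cheap buckets and reproduces these estimates.

**Lemma 5.** *If $\Delta(D)\le k$, then a valid certificate exists.*

*Proof.* Let $\sigma$ have width at most $k$, and put $\tau(v)=\lceil\sigma(v)/w\rceil$. By Lemma 1, $\tau$ maps $G_i$ into $J_i$. Each bucket receives at most $w$ vertices. Lemma 4 gives first codes with $\|y_i-\tau_i\|\le4w$.

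The sets $P_\tau(\tau(v))$ and $L_\sigma(v)$ differ in at most $w$ vertices. By (2),

$$\hat c(v,\tau(v))\le d_\sigma(v)+w+3\cdot4w\le k+13w.$$

Thus $\tau(v)\in\Lambda(v)$, which gives condition 1. Applying Lemma 4 with these lists, we get second codes with $\|x_i-\tau_i\|\le4w$. Conditions 2 and 3 follow by the triangle inequality. ∎

**Lemma 6.** *Given a decoded fractional placement $x$ of $G_i$, one can compute in time $k^{O(1)}$ a placement $\tau$ such that $\|\tau-x\|\le w$ and each $\tau(u)$ lies in the support of $x_u$.*

*Proof.* Draw each $\tau(u)$ independently from $x_u$. There are at most $32kB\le k^2$ triples $(\eta,a,t)\in\{-1,1\}\times\mathcal A_i\times J_i$. For each of them, the variables

$$Z_u=\eta\,a(u)\Bigl(\mathbf 1[\tau(u)\le t]-\sum_{t'\le t}x_u(t')\Bigr)$$

are independent, have mean zero and lie in $[-1,1]$.

Put $\lambda=1/(2B)$, and let $\Phi$ be the sum over all triples of the positive products $\prod_u(1+\lambda Z_u)$. Then $\mathbb E\Phi\le k^2$. Once some values $\tau(u)$ are fixed, the conditional expectation of $\Phi$ is obtained by omitting the factors of the other vertices. So we can fix the values one at a time, inside the supports, without increasing this expectation. By Lemma 3, all numbers involved have $k^{O(1)}$ bits.

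In the end every product is at most $k^2$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, every triple satisfies

$$\sum_uZ_u\le\frac{2\ln k}{\lambda}+\lambda|G_i|\le4B\ln k+\frac w2\le w.$$

The last step uses $w\ge4k/B\ge8B\ln k$, which holds because $k$ is large. ∎

**Lemma 7.** *From a valid certificate one can compute an ordering of width at most $(1+\varepsilon)k$ in time $k^{O(1)}n$.*

*Proof.* Round each $x_i$ to a placement $\tau_i$ by Lemma 6, and let $\tau$ be the union of these placements. By Lemma 3, $\tau(v)\in\Lambda(v)$ for all $v$. By condition 2, $\|\tau_i-y_i\|\le9w$. Hence (2) gives

$$c_v(P_\tau(\tau(v)))\le k+13w+3\cdot9w=k+40w.$$

By condition 3, each $\tau_i$ puts at most $11w$ vertices in a bucket, so $\tau$ puts at most $22w$ there. Let $\sigma$ sort $V$ by $\tau$, with ties broken arbitrarily. Then $L_\sigma(v)$ and $P_\tau(\tau(v))$ differ only inside the bucket of $v$. Therefore

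$$d_\sigma(v)\le k+62w\le k+310k/B\le(1+\varepsilon)k. \qquad ∎$$

**Theorem 8.** *Given a semi-complete digraph $D$ and $0<\varepsilon\le1$, an ordering of width at most $(1+\varepsilon)\Delta(D)$ can be computed deterministically in time*

$$O(n^2)+(\Delta(D)+2)^{O(1/\varepsilon^2)}\,n.$$

*Proof.* For a given $k$, we show how to find an ordering of width at most $(1+\varepsilon)k$, or conclude that $\Delta(D)>k$, in time $(k+2)^{O(B^2)}n$. Trying $k=0,1,2,\dots$ then succeeds at some $k\le\Delta(D)$, which proves the theorem.

If $k$ is not large, then $17^k\le(k+2)^{O(B^2)}$ and Theorem 2 applies.

Let $k$ be large. By (1), each group has $k^{O(B^2)}$ codes. The conditions for the index $i$ involve only the first codes of $G_{i-1},G_i,G_{i+1}$ and the second code of $G_i$. Given these codes and the stored prefix sums, the conditions can be checked in time $k^{O(1)}$.

Build a layered digraph whose $i$-th layer consists of the pairs $(\alpha_{i-1},\alpha_i)$ of first codes of $G_{i-1}$ and $G_i$. Join $(\alpha_{i-1},\alpha_i)$ to $(\alpha_i,\alpha_{i+1})$ if some second code of $G_i$ satisfies the conditions for $i$. A path through all layers exists exactly when a valid certificate exists, and it provides one. The search takes time $k^{O(B^2)}n$. Lemmas 5 and 7 complete the proof. ∎

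## 4 Computational complexity of approximation

We compare the approximation of degreewidth with the following problem.

**Definition.** An instance of *Banded CSP* of *bandwidth* $r$ has variables $u_1,\dots,u_\ell$ with values in $\{0,1\}^b$, where $b\ge1$. It also has a set of *forbidden pairs* $(u_p=\omega,\ u_{p'}=\omega')$ with $p\le p'<p+r$. A solution is an assignment that realises no forbidden pair. The *size* of the instance is $N=\ell2^b$.

Pairs with $p=p'$ allow us to restrict the domains. Dynamic programming solves the problem in time $N^{r+O(1)}$. The case $\ell=r$ contains the problem of finding an $r$-clique in a graph.

### 4.1 Prefix tests

A *test* on a set $U$ is a pair $(Q,\rho)$, where $Q\subseteq U$ and the *radius* $\rho$ is a nonnegative integer. An ordering of $U$ *passes it with slack $\delta$* if some prefix $L$ satisfies $|L\oplus Q|\le\rho+\delta$. We show that a test can be enforced by a single vertex.

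**Construction 2.** Let $\pi_0$ be an ordering of $U$, and let $(Q_1,\rho_1),\dots,(Q_m,\rho_m)$ be tests on $U$. Let $\kappa$ be an integer that is at least $m$ and at least every radius. We define a tournament $T$ as follows.

- Take an acyclic tournament on $U\cup Z$, where $|Z|=7\kappa$, whose topological ordering is $\pi_0$ followed by $Z$.
- Add an acyclic tournament with topological ordering $\langle q_1,\dots,q_m\rangle$.
- Let $Z_i$ consist of the last $\kappa-\rho_i$ vertices of $Z$. The in-neighbours of $q_i$ in $U\cup Z$ are the vertices of $Q_i\cup Z_i$. The other vertices of $U\cup Z$ are out-neighbours of $q_i$.

**Lemma 9.** *The tournament $T$ has the following properties.*

1. *Suppose that an ordering $\pi$ of $U$ passes all tests with slack $0$, and that each element lies in at most $\kappa-m$ pairs on which $\pi$ and $\pi_0$ disagree. Then $\Delta(T)\le\kappa+m$.*
2. *If $\Delta(T)\le\kappa+\delta$ with $0\le\delta\le\kappa$, then some ordering of $U$ passes all tests with slack $\delta$.*

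*Proof.* For the first statement, insert each $q_i$ into $\pi$ just after a prefix that witnesses its test, and put $Z$ at the end. A vertex of $U\cup Z$ meets at most $(\kappa-m)+m$ backward arcs. The vertex $q_i$ meets at most $\rho_i+(\kappa-\rho_i)+m$.

For the second, let $\sigma$ have width at most $\kappa+\delta\le2\kappa$. We have $d^-(q_i)<|U|+2\kappa$, while $d^-(z)\ge|U|+6\kappa$ for $z\in Z_i$. By Lemma 1, all of $Z_i$ comes after $q_i$. Therefore

$$\kappa+\delta\ge d_\sigma(q_i)\ge(\kappa-\rho_i)+|(L_\sigma(q_i)\cap U)\oplus Q_i|.$$

So the restriction of $\sigma$ to $U$ passes every test with slack $\delta$. ∎

### 4.2 From Banded CSP to degreewidth

Fix an instance of Banded CSP with $r$ odd. Our tests will express only disjunctions of at most three conditions. We therefore first write a formula that chooses each value one bit at a time. Let $\Omega$ be the set of binary words of length at most $b$, including the empty word $\mathsf{nil}$.

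**Construction 3.** There are $\ell(2b+2)$ *layers*, numbered from $0$ and divided into $\ell$ *phases* of $2b+2$ consecutive layers. Phase $p$ starts at layer $e_p=(p-1)(2b+2)$. The index $p$ is *alive* in the layers of phases $p,\dots,\min(p+r-1,\ell)$. Indices alive in the same layer are thus distinct modulo $r$.

For each layer $j$, each $p$ alive in it and each $\omega\in\Omega$, introduce a Boolean variable $z_j(p,\omega)$. The formula $\varphi$ has the following clauses.

- **(a)** For each $p$, the clause $z_{e_p}(p,\mathsf{nil})$.
- **(b)** For each $p$ and each $\omega$ with $|\omega|<b$, where $j=e_p+2|\omega|$, the two clauses
$$\neg z_j(p,\omega)\vee z_{j+1}(p,\omega0)\vee z_{j+2}(p,\omega1)\qquad\text{and}\qquad\neg z_{j+1}(p,\omega0)\vee z_{j+2}(p,\omega0).$$
- **(c)** For $|\omega|=b$ and each $j\ge e_p+2b$ with $p$ alive in layer $j+1$, the clause $\neg z_j(p,\omega)\vee z_{j+1}(p,\omega)$.
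- **(d)** For each forbidden pair $(u_p=\omega,u_{p'}=\omega')$, where $j=e_{p'}+2b$, the clause $\neg z_j(p,\omega)\vee\neg z_{j+1}(p',\omega')$.

Every clause takes exactly one literal from each of one, two or three consecutive layers. Call a truth assignment *sparse* if, for each $j$ and each $p$ alive in layer $j$, exactly one variable $z_j(p,\omega)$ is true.

**Lemma 10.** *If the instance has a solution, then $\varphi$ has a sparse satisfying assignment. If $\varphi$ has any satisfying assignment, then the instance has a solution.*

*Proof.* Given a solution, make $z_j(p,\omega)$ true exactly when $\omega$ is the initial segment of the value of $u_p$ of length $\min(b,\lceil(j-e_p)/2\rceil)$. This assignment is sparse and satisfies (a)–(d).

Conversely, consider a satisfying assignment. By (a), (b) and induction on $i\le b$, some variable $z_{e_p+2i}(p,\omega)$ with $|\omega|=i$ is true. Let $\omega_p$ be such a word for $i=b$. By (c), $z_j(p,\omega_p)$ is true in all later layers in which $p$ is alive. By (d), the values $u_p=\omega_p$ realise no forbidden pair. ∎

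Let $m$ be the number of clauses plus twice the number of layers, so that $m=N^{O(1)}$. The next lemma stores $r$ words in one set with a margin of order $1/\sqrt r$. This is the source of the exponent $1/\varepsilon^2$.

**Lemma 11.** *One can construct a set $X$ of size $d=2^rN^{O(1)}$, subsets $H_{i,\omega}$ of size $d/2$ for $i\in\mathbb Z_r$ and $\omega\in\Omega$, and a multiple $g$ of $8m$ with*

$$\frac{d}{6\sqrt{2r}}\le g\le\frac d6,$$

*such that the following holds. For all words $(\omega_i)_{i\in\mathbb Z_r}$ in $\Omega$, there is a set $S\subseteq X$ of size $d/2$ with*

$$|S\oplus H_{i,\omega}|=\begin{cases}d/2-g&\text{if }\omega=\omega_i,\\ d/2+g&\text{otherwise.}\end{cases}$$

*Proof.* Identify $\Omega$ with a subset of $\mathbb F_2^{b+1}$. Let

$$X=\{-1,1\}^{\mathbb Z_r}\times\mathbb F_2^{b+1}\times[3]\times[8m].$$

Denote the first three coordinates of a point by $\xi,\zeta,\nu$. Expectations refer to a uniform point of $X$.

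For $\nu\in\{1,2\}$, put $\alpha_\omega=\beta_\omega=(-1)^{\omega\cdot\zeta}$. For $\nu=3$, put $\alpha_\omega=1$ and $\beta_\omega=-1$. By orthogonality of characters, $\mathbb E[\alpha_\omega\beta_{\omega'}]$ equals $1/3$ if $\omega=\omega'$, and $-1/3$ otherwise.

Let $H_{i,\omega}$ be the set where $\xi_i\alpha_\omega=1$. Let $S$ be the set where the function $\psi=\operatorname{sign}\sum_i\xi_i\beta_{\omega_i}$ equals $1$. Replacing $\xi$ by $-\xi$ shows that all these sets have size $d/2$.

For fixed $\zeta$ and $\nu$, the terms $\xi_i\beta_{\omega_i}$ are independent uniform signs. The correlation of one term with their majority $\psi$ is the probability that the other terms sum to zero, namely

$$\mu=2^{-(r-1)}\binom{r-1}{(r-1)/2}\in\Bigl[\frac1{\sqrt{2r}},1\Bigr].$$

Hence $\mathbb E[\xi_i\alpha_\omega\psi]=\mu\,\mathbb E[\alpha_\omega\beta_{\omega_i}]=\pm\mu/3$. The claimed distances follow with

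$$g=\frac{\mu d}6=\binom{r-1}{(r-1)/2}2^{b+4}m. \qquad ∎$$

**Construction 4.** For each layer $j$, create a *block* $Y_j=X_j\cup C_j$. Here $X_j$ is a copy of $X$, and $C_j$ is the union of two disjoint sets $C'_j,C''_j$ of size $2d$ each. Thus $|Y_j|=5d$. Let $U$ be the disjoint union of the blocks, and let $\pi_0$ list them by increasing $j$. Write $Y_{<j}$ for the union of the blocks before $Y_j$. We introduce $m$ tests.

- For each layer $j$, take the two *layer tests* $(Y_{<j}\cup X_j,\ d/2)$ and $(Y_{<j}\cup C_j,\ d/2)$.
- Consider a clause with literals in the layers $j_0,\dots,j_0+c-1$. If its literal in layer $j$ is $z_j(p,\omega)$, let $A_j$ be the copy of $H_{p\bmod r,\,\omega}$ in $X_j$. If the literal is $\neg z_j(p,\omega)$, let $A_j$ be the complement of that copy in $X_j$. The *clause test* is $(Q,\rho)$, where
$$Q=Y_{<j_0}\cup\bigcup_{j=j_0}^{j_0+c-1}(A_j\cup C'_j),\qquad\rho=(c-1)\frac{5d}2+\frac d2-g.$$

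Note that $Q$ contains exactly half of each of the $c$ blocks of the clause. Let $T$ be the tournament of Construction 2 with $\kappa=6d$. This choice is allowed, since all radii are less than $6d$ and $m\le d$.

**Lemma 12.** *If $\varphi$ has a sparse satisfying assignment, then $\Delta(T)\le\kappa+g/8$.*

*Proof.* In layer $j$, each alive index $p$ selects one word, which we associate with the residue $p\bmod r$. Give arbitrary words to the unused residues. Let $S_j\subseteq X_j$ be the set that Lemma 11 provides for these words.

Keep the blocks in order, and arrange $Y_j$ as $\langle S_j,C'_j,C''_j,X_j\setminus S_j\rangle$. Each element lies in fewer than $5d\le\kappa-m$ pairs on which this ordering disagrees with $\pi_0$.

The prefixes $Y_{<j}\cup S_j$ and $Y_{<j}\cup S_j\cup C_j$ witness the two layer tests. Now consider a clause whose literal in layer $j$ is true, so that $|S_j\oplus A_j|=d/2-g$. The prefix $Y_{<j}\cup S_j\cup C'_j$ differs from $Q$ in $d/2-g$ elements of $Y_j$. It also differs from $Q$ in $5d/2$ elements of each other block of the clause, and nowhere else. So the clause test is passed with slack $0$.

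Lemma 9 now gives $\Delta(T)\le\kappa+m\le\kappa+g/8$. ∎

**Lemma 13.** *If $\Delta(T)\le\kappa+g/4$, then $\varphi$ is satisfiable.*

*Proof.* Put $\delta=g/4\le d/24$. By Lemma 9, some ordering of $U$ passes all tests with slack $\delta$.

Let $L_j^-$ and $L_j^+$ be prefixes that witness the first and second test of layer $j$. The former contains at most $d/2+\delta$ elements of $C_j$, and the latter at least $7d/2-\delta$. As prefixes are nested, $L_j^-\subset L_j^+$. Put

$$S_j=L_j^-\cap X_j,\qquad M_j=Y_{<j}\cup S_j.$$

Since $S_j\subseteq L_j^+$, the two tests read

$$|L_j^-\oplus M_j|+d-|S_j|\le\frac d2+\delta,\qquad|L_j^+\oplus(M_j\cup C_j)|+|S_j|\le\frac d2+\delta.$$

Adding them gives

$$|L_j^-\oplus M_j|+|L_j^+\oplus(M_j\cup C_j)|\le2\delta. \tag{3}$$

Make $z_j(p,\omega)$ true exactly when $|S_j\oplus H_{p\bmod r,\,\omega}|<d/2$, where $H_{p\bmod r,\,\omega}$ is taken in $X_j$. Consider a clause with $c$ literals, its test $(Q,\rho)$, and a prefix $L$ with $|L\oplus Q|\le\rho+\delta$.

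We claim that $L_j^-\subseteq L\subseteq L_j^+$ for some layer $j$ of the clause. Suppose not. Then each layer $j$ of the clause satisfies $L\subseteq L_j^-$ or $L\supseteq L_j^+$. By (3), $L$ either contains at most $2\delta$ elements of $C_j$ or misses at most $2\delta$ of them. In both cases, $L$ and $Q$ differ in at least $2d-2\delta$ elements of $C_j$. But $c\le3$, so

$$c(2d-2\delta)-(\rho+\delta)=\frac{4-c}2\,d-(2c-3)\delta\ge\frac d2-3\delta>0.$$

This contradicts the choice of $L$ and proves the claim.

Take $j$ as in the claim. By (3), $L$ and $M_j$ differ in at most $2\delta$ elements outside $C_j$. Counting only elements outside $C_j$, we obtain

$$\rho+\delta\ge|L\oplus Q|\ge(c-1)\frac{5d}2+|S_j\oplus A_j|-2\delta.$$

Thus $|S_j\oplus A_j|\le d/2-g+3\delta<d/2$. Whether the literal in layer $j$ is positive or negative, it is therefore true. ∎

**Theorem 14.** *Given an instance of Banded CSP of bandwidth $r$ and size $N$, one can construct in time $2^{O(r)}N^{O(1)}$ a tournament $T$ and an integer $k$ such that:*

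- *if the instance has a solution, then $\Delta(T)\le k$;*
- *otherwise, $\Delta(T)>\bigl(1+\frac1{700\sqrt r}\bigr)k$.*

*Proof.* Apply the constructions above with the odd bandwidth $r'\in\{r,r+1\}$, and put $k=\kappa+g/8\le7d$. The tournament has $2^{r'}N^{O(1)}$ vertices. By Lemmas 10, 12 and 13, we have $\Delta(T)\le k$ if there is a solution, and $\Delta(T)>k+g/8$ otherwise. Finally,

$$\frac{g}{8k}\ge\frac1{336\sqrt{2r'}}\ge\frac1{672\sqrt r}. \qquad ∎$$

### 4.3 From degreewidth to Banded CSP

The certificates of Section 3.3 can be checked with little memory. This yields the converse reduction.

**Theorem 15.** *Given a semi-complete digraph $D$, an integer $k\ge0$ and $0<\varepsilon\le1$, one can do one of the following in time $f(\varepsilon)n^{O(1)}$:*

- *decide whether $\Delta(D)\le k$, and find an ordering of width at most $k$ if so; or*
- *construct an instance of Banded CSP of bandwidth $O(1/\varepsilon^2)$ and size $n^{O(1)}$. This instance has a solution if $\Delta(D)\le k$, and any solution yields in polynomial time an ordering of width at most $(1+\varepsilon)k$.*

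*All constants hidden in the $O$-notation are absolute.*

*Proof.* We use the notation of Section 3.3. If $k\ge n$, every ordering has width at most $k$. If $k$ is not large, it is bounded in terms of $\varepsilon$, and Theorem 2 applies. If a group has more than $Bw$ vertices, we reject. In the remaining case, $B\le k<n$.

We describe a nondeterministic Turing machine whose read-only input consists of $D$, $k$, $B$ and the groups. It guesses a certificate from left to right. It keeps only the first codes of three consecutive groups and the second code of the middle one. By (1), these codes take $O(B^2\log n)$ bits.

The validity conditions involve sums of values $F_{u,J_i}(t)$, and the machine recomputes each value when it needs it. To decode a code at one vertex $u$, it stores $\Lambda(u)$ and the $B-1$ numbers $p_I(u)$. By Lemma 3, this takes $O(B^2\log B)$ bits. Any value $F_{u,I}(t)$ is obtained from these numbers by following the dyadic intervals that contain $t$. For a second code, the list $\Lambda(u)$ is itself computed by decoding first codes, so the calls are nested only to depth two.

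The machine therefore runs in time $n^{O(1)}$ and uses $O(B^2\log n)$ cells of a binary work tape. It has an accepting run exactly when a valid certificate exists.

Cut the work tape into $R=O(B^2)$ segments of $\lceil\log_2n\rceil$ cells. Introduce one variable for each step and each segment. Its value records the content of the segment and a *header*, which consists of the state, the two head positions and the transition applied at this step. There are $n^{O(1)}$ possible values. We impose the following conditions.

- Variables of the same step have the same header.
- The transition agrees with the state and the scanned input symbol. If the work head lies in the segment, it also agrees with the scanned work symbol.
- The variable of the same segment at the next step has the content, state and head positions that the transition produces.
- The first step describes the initial configuration, and the last step has an accepting state. The machine idles once it has accepted.

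Order the variables by step and then by segment. Each condition then involves at most two variables, at distance at most $R$. We obtain an instance of bandwidth $R+1$ whose solutions are the accepting runs. Such a run contains a valid certificate, so Lemmas 5 and 7 finish the proof. ∎

**Corollary 16.** *The following statements hold both for tournaments and for semi-complete digraphs.*

1. *Degreewidth has an approximation scheme with running time $f(\varepsilon)n^{O(1)}$ if and only if Banded CSP can be solved in time $f(r)N^{O(1)}$. Such a scheme would imply $\mathrm{FPT}=\mathrm W[t]$ for every $t\ge1$.*
2. *Degreewidth has an approximation scheme with running time $f(\varepsilon)n^{o(1/\varepsilon^2)}$ if and only if Banded CSP can be solved in time $f(r)N^{o(r)}$. Such a scheme would find $r$-cliques in $N$-vertex graphs in time $f(r)N^{o(r)}$.*

*Proof.* Given a scheme, run it on the tournament of Theorem 14 with $\varepsilon=1/(700\lceil\sqrt r\rceil)$. The returned width is at most $(1+\varepsilon)k$ exactly when the instance has a solution.

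Conversely, an algorithm that decides Banded CSP also finds solutions with $N^{O(1)}$ calls, by fixing the variables one at a time. Applying it to Theorem 15 for $k=0,1,2,\dots$ gives a scheme. This proves both equivalences.

As noted above, finding an $r$-clique is a special case of Banded CSP. Finally, consider Chained Multicolored Clique. Its input is a graph whose vertices have $r$ colours and are split into a sequence of layers. One must choose a vertex of each colour in each layer, so that the vertices chosen in any two consecutive layers form a clique. This problem is XNLP-complete for the parameter $r$, and hence $\mathrm W[t]$-hard for every $t$ [4]. With one variable for each layer and colour, it is an instance of Banded CSP of bandwidth $2r$. ∎

## 5 Conclusion

We have shown that the degreewidth of a tournament admits a PTAS with exponent $O(1/\varepsilon^2)$. A smaller order of growth is possible exactly when the exponent of dynamic programming for Banded CSP can be made sublinear in the bandwidth.

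The hard tournaments of Section 4 consist of many blocks, so their degreewidth is small compared with their order. What is the best dependence on $\varepsilon$ when the degreewidth is a fixed fraction of $n$? It would also be interesting to lower the base $17$ in Theorem 2. Lastly, our algorithms rely on semi-completeness through Lemma 1, and one may ask which ratios are achievable in general digraphs.
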